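# Exact limits of the birefringent arrest of light collapse in bulk Kerr media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have indicated that linear and circular birefringence, acting together, can stop the collapse of a (2+1)D beam in a Kerr medium. We prove that strong birefringence stops it at all distances, for beams of any shape and polarization, up to an explicit power beyond which focusing can no longer be kept bounded. The gain over the usual critical power is largest, and equals 9/8, when the linear birefringence is √2 times the circular one. At this and all larger ratios we also find the collapse threshold of axisymmetric beams for a large but finite birefringence Ω. It lies below its limit by an explicit multiple of Ω^(−1/2). Both diffraction below this threshold and collapse above it are proved for the full coupled equations.

---

Self-attracting waves in two transverse dimensions can focus to a singularity when their power is large enough. This critical collapse limits both laser beams in Kerr media and attractive Bose–Einstein condensates [1]. For the scalar nonlinear Schrödinger equation, the least power that allows collapse is that of the Townes soliton [2].

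Proposals for exceeding this limit include modulation of the nonlinearity [3] and Rabi oscillations between two components [4]. Bergé, Bang and Krolikowski [5] argued by averaging, and confirmed numerically, that a large phase mismatch raises the threshold of two equally populated waves.

Linzon, Rutkowska, Malomed and Morandotti [6] proposed combining magnetically induced linear and circular birefringences. Their simulations of a Gaussian input showed no collapse up to $z=50$ in parts of the parameter plane, and their experiment showed accelerated collapse. Numerical and variational work followed [7]. The rigorous results known to us do not establish arrest. They give sufficient conditions for collapse and for global existence, in which birefringence does not raise the safe power [5,8]. For purely linear birefringence they also give convergence to an averaged system over finite distances [9].

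Here we prove permanent arrest, determine its range, and obtain the leading dependence of the critical power on the birefringence strength. Two of the mechanisms involved are known. A suitable elliptical birefringence averages the Kerr term to the Manakov form [10], and a strong linear coupling generates an attractive quintic term in the lower dressed state [11]. Our contribution is the pair of threshold theorems for the unaveraged equations.

The model of Ref. [6], for the circular components $u=(u_r,u_l)$ and $x\in\mathbb R^2$, is

$$
iu_z+\tfrac12\Delta u+Bu+\mathcal N(u)=0,\qquad B=\begin{pmatrix}b&c\\c&-b\end{pmatrix},\tag{1}
$$

where $\mathcal N=\partial F/\partial\bar u$ and $F=\frac34|u|^4-\frac14(|u_r|^2-|u_l|^2)^2$. Write the circular and linear birefringences as $b=\Omega\cos\alpha$ and $c=\Omega\sin\alpha$. We fix $\alpha$ and set $p=\cos^2\alpha$, $q=\sin^2\alpha$.

The vectors $e_+=(\cos\frac\alpha2,\sin\frac\alpha2)$ and $e_-=(\sin\frac\alpha2,-\cos\frac\alpha2)$ satisfy $Be_\pm=\pm\Omega e_\pm$. For $u=u_+e_++u_-e_-$, define

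$$
S=|u|^2,\qquad T=|u_+|^2-|u_-|^2,\qquad T_\perp e^{i\varphi}=2\bar u_+u_- ,
$$

so that $T^2+T_\perp^2=S^2$. Since $|u_r|^2-|u_l|^2=T\cos\alpha+T_\perp\sin\alpha\cos\varphi$, we have $F=\bar F-r$, with

$$
\bar F=\tfrac34S^2-\tfrac p4T^2-\tfrac q8T_\perp^2,\qquad
r=\tfrac12\sin\alpha\cos\alpha\,TT_\perp\cos\varphi+\tfrac q8T_\perp^2\cos2\varphi .\tag{2}
$$

Let $\|\cdot\|$ be the $L^2$ norm, and put

$$
\bar E=\tfrac12\|\nabla u\|^2-\int\bar F,\quad R=\int r,\quad E=\bar E+R,\quad \Lambda=2\Omega\|u_-\|^2 .
$$

Equation (1) conserves the power $P=\|u\|^2$ and the Hamiltonian $H=E+\Lambda$. The variance $V=\|xu\|^2$ obeys the virial identity [1,5]

$$
V''=4E=4(H-\Lambda)\le4H.\tag{3}
$$

Inputs belong to $\Sigma=\{u\in H^1:xu\in L^2\}$. We use the standard Cauchy theory [9,12], whose constants do not depend on $B$, since an $x$-independent unitary rotation removes the linear term. A solution keeps its $\Sigma$ and $H^m$ regularity for all $z\geq0$ unless it *collapses*, meaning that $\|\nabla u\|\to\infty$ at a finite distance. If $\iint|u|^4dx\,dz$ is finite over the existence interval, the solution is global and approaches a solution of the linear equation in $L^2$. We then say that it *diffracts*. In that case $\|\nabla u(z)\|/\|\nabla u(0)\|$ is bounded in terms of this integral.

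Let $Q$ be the Townes profile, $\Delta Q-Q+Q^3=0$, with $N=\|Q\|^2\approx11.70$. The sharp inequality $\int f^4\le(2/N)\|f\|^2\|\nabla f\|^2$ is an equality, for nonzero $f\ge0$, only for multiples of translated and dilated copies of $Q$ [2]. Without birefringence the critical power is therefore $P_0=N/3$. Define

$$
P_*=\frac{N}{3-\min(p,\,q/2)} .\tag{4}
$$

By Eq. (2), $\bar F\le N|u|^4/(4P_*)$, and hence

$$
\bar E(u)\ge\tfrac12(1-P/P_*)\|\nabla u\|^2 .\tag{5}
$$

Call a unit vector *optimal* if it maximizes $\bar F$. The optimal vectors have $T=\pm1$ if $p<1/3$ and $T=0$ if $p>1/3$. At $p=1/3$ all unit vectors are optimal. We write $Q_*=\sqrt{P_*/N}\,Q$ and $V_*=\|xQ_*\|^2$, and note that $\|Q_*\|^2=\|\nabla Q_*\|^2=P_*$.

**Theorem 1.** *(i) Let $P_1<P_*$ and let $\mathcal B$ be bounded in $\Sigma$. There are $\Omega_0$ and $C$ such that, for $\Omega\ge\Omega_0$, every input in $\mathcal B$ with $P\le P_1$ diffracts, with $\sup_z\|\nabla u\|\le C$.*

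*(ii) For every $P>P_*$ there is an input of power $P$ for which $\sup_z\|\nabla u\|\to\infty$ as $\Omega\to\infty$. If $p\le1/3$, this input collapses for every $\Omega$.*

The ratio $P_*/P_0$ exceeds 1 exactly when both birefringences are present. Its maximum, $9/8$, is reached at $c^2=2b^2$. Some restriction to a set $\mathcal B$ is necessary: at fixed $\Omega$, a sufficiently narrow linearly polarized Townes beam with $P>P_0$ has $H<0$ and collapses.

The second theorem resolves the threshold at finite $\Omega$. Set

$$
a=\frac{pq}{8P_*^2}\int Q_*^6\quad(p\le\tfrac13),\qquad a=0\quad(p>\tfrac13).
$$

**Theorem 2.** *Let $\mathcal E>0$ and $d>0$.*

*(i) Suppose $d>4\sqrt{a\mathcal E}$. Let $\mathcal B$ be a set of radial inputs, bounded in $\Sigma$ and in every $H^m$. For all sufficiently large $\Omega$, every input in $\mathcal B$ with $\bar E\le\mathcal E$ and $P\le P_*(1-d\,\Omega^{-1/2})$ diffracts.*

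*(ii) Suppose $d<4\sqrt{a\mathcal E}$. For all sufficiently large $\Omega$, the converging beam*

$$
u(x,0)=\sqrt{P/P_*}\;Q_*(x)\,e^{-i\beta|x|^2/2}\,e_+,\qquad\beta=\sqrt{2\mathcal E/V_*},\tag{6}
$$

*collapses whenever $P\ge P_*(1-d\,\Omega^{-1/2})$.*

The beam (6) has $\bar E\to\mathcal E$ as $P\to P_*$. Suppose that $0<p\le1/3$ and that $\mathcal B$ contains these beams for $P\le P_*$, together with those of smaller $\beta$. Then the least collapsing power among inputs in $\mathcal B$ with $\bar E\le\mathcal E$ is

$$
\boxed{\,P_{\rm cr}=P_*\Big[1-4\sqrt{a\mathcal E/\Omega}+o(\Omega^{-1/2})\Big].}\tag{7}
$$

At the best ratio, $c^2=2b^2$, the constants are $P_*=3N/8$ and $16a=\int Q^6/(6N^2)$.

Both proofs use the lens transformation [13]. For $\ell>0$, put $s=z/(1+z/\ell)$ and

$$
u(x,z)=\frac{e^{i|x|^2/[2(\ell+z)]}}{1+z/\ell}\;w\Big(\frac{x}{1+z/\ell},s\Big).
$$

On the finite interval $0\le s<\ell$,

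$$
iw_s+\tfrac12\Delta w+\sigma^{-1}Bw+\mathcal N(w)=0,\qquad\sigma=(1-s/\ell)^2,\tag{8}
$$

and $\iint|u|^4=\iint|w|^4$.

*Proof of Theorem 1.* We follow the averaging scheme of Refs. [9,14]. For (i), take any sequence $\Omega\to\infty$ and any sequence of admissible inputs, and set $\ell=1$. Along a subsequence, $w(0)$ converges in $L^2$ to some $\psi_0\in\Sigma$ of power at most $P_1$. The field $\tilde w=e^{-iBz(s)}w$ solves

$$
i\tilde w_s+\tfrac12\Delta\tilde w+\sum_{|j|\le2}e^{2ij\Omega z(s)}\mathcal N_j(\tilde w)=0,
$$

where the $\mathcal N_j$ are fixed cubic polynomials and $\mathcal N_0=\partial\bar F/\partial\bar u$. Let $\psi$ solve the averaged equation, which retains only $j=0$, with input $\psi_0$. It conserves $\bar E$ and $P$, so by Eq. (5) it is bounded in $H^1$ on $[0,1]$.

Let $\mathcal X=L^\infty_sL^2_x\cap L^4_{s,x}$. For $j\ne0$ and $f\in L^{4/3}_{s,x}$,

$$
\int_0^se^{i(s-s')\Delta/2}e^{2ij\Omega z(s')}f(s')\,ds'\to0\quad\text{in }\mathcal X.
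$$

Indeed, for smooth $f$ compactly supported in $(0,1)\times\mathbb R^2$, integration by parts gives $O(1/\Omega)$ in $L^\infty_sH^1_x$. The general case follows by density and the Strichartz estimate.

Apply this to $f=\mathcal N_j(\psi)$. On a subinterval starting at $s_0$, the difference $\eta=\tilde w-\psi$ satisfies

$$
\|\eta\|_{\mathcal X}\le C\|\eta(s_0)\|+o(1)+C\big(\|\psi\|_{L^4_{s,x}}^2+\|\eta\|_{\mathcal X}^2\big)\|\eta\|_{\mathcal X}.
$$

Divide $[0,1)$ into finitely many intervals on which $\|\psi\|_{L^4_{s,x}}$ is small. A continuity argument on each shows that $\tilde w$ exists throughout and that $\eta\to0$ in $\mathcal X$. Thus $\iint|u|^4$ is bounded along a subsequence of every such sequence, which proves (i).

For (ii), take the input $\sqrt{P/P_*}\,Q_*e$ with $e$ optimal. It has $\bar E<0$, so the averaged solution, for which $V''=4\bar E$, collapses. The preceding argument without the lens gives $e^{-iBz}u(z)\to\psi(z)$ in $L^2$ at each earlier $z$. Hence $\liminf\|\nabla u(z)\|\ge\|\nabla\psi(z)\|$, and the right side is unbounded in $z$. If $p\le1/3$, choose $e=e_+$. Then $H=\bar E<0$, and Eq. (3) forces collapse for every $\Omega$. ∎

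This comparison cannot prove Theorem 2, because near the threshold $\|\nabla u\|^2$ grows to order $\sqrt\Omega$. We instead construct an almost conserved energy. Its error terms contain high derivatives, which we bound by combining local smoothing with radial decay, in the spirit of Ref. [15].

**Lemma 1.** *Let $v$ be a radial solution of Eq. (1), with any continuous Hermitian $B(z)$, on an interval of length at most $\tau$, where $\tau\ge2$. Suppose $\|v\|_{H^1}\le C_0$ throughout, and $\|v(0)\|_{H^m}\le C_m$ for all $m$. Then $\|v\|_{H^m}\le C\tau^\kappa$ for every $m$ and $\kappa>0$, with $C$ independent of $\tau$ and $B$.*

*Proof.* Let $\rho=(1+|x|^2)^{1/2}$ and define

$$
Y_m=\sup_z\|v\|_{H^m},\qquad X_m^2=1+\sum_{|\nu|\le m}\iint\frac{|\partial^\nu v|^2}{\rho},\qquad M=1+\sup_{x,z}\rho|v|^2 .
$$

The Strauss bound $|x||v|^2\le C\|v\|_{H^1}^2$ and the Brezis–Gallouet bound $|v|^2\le C\log(2+\|v\|_{H^2})$ [16] give $M\le C\log(2+Y_2)$. On unit squares we have the product estimate $\|\mathcal N(v)\|_{H^m}\le C\|v\|_\infty^2\|v\|_{H^m}$. Summing its square with the weight $\rho$ gives

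$$
\sum_{|\nu|\le m}\iint\rho\,|\partial^\nu\mathcal N(v)|^2\le CM^2X_m^2 .
$$

Put $f=\partial^\nu v$ and $g=\partial^\nu\mathcal N(v)$. Since $\frac d{dz}\|f\|^2\le2\int|f||g|$, we obtain $Y_m^2\le CMX_m^2$.

For $0<\kappa<1$, the weight $\Phi=2\rho-\rho^{1-\kappa}$ has Hessian at least $\kappa(1-\kappa)\rho^{-1-\kappa}$. It also satisfies $|\nabla\Phi|\le2$ and $|\Delta\Phi|+|\Delta^2\Phi|\le C/\rho$. The matrix $B$ drops out of the Morawetz identity

$$
\frac d{dz}{\rm Im}\!\int\bar f\,\nabla\Phi\cdot\nabla f=\int\Phi_{jk}\,\partial_j\bar f\,\partial_kf-\frac14\int\Delta^2\Phi\,|f|^2-{\rm Re}\!\int\bar g\,(2\nabla\Phi\cdot\nabla f+f\Delta\Phi).
$$

Integrating in $z$ and summing over $|\nu|\le m-1$ gives

$$
\sum_{1\le|\nu|\le m}\iint\frac{|\partial^\nu v|^2}{\rho^{1+\kappa}}\le C\big(Y_mY_{m-1}+X_{m-1}^2+MX_{m-1}X_m\big)\le CMX_{m-1}X_m .
$$

For $\rho_0\ge1$ we have $\rho^{-1}\le\rho_0^\kappa\rho^{-1-\kappa}+\rho_0^{-1}$. Therefore

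$$
X_m^2\le C\rho_0^\kappa MX_{m-1}X_m+C\tau\rho_0^{-1}MX_m^2 .
$$

The choice $\rho_0=2C\tau M$ yields $X_m\le C\tau^\kappa M^2X_{m-1}$. Start from $X_0\le C\sqrt\tau$ and iterate $m$ times with $\kappa=1/(4m)$. For $m\ge2$ this gives $Y_m\le C\tau^{3/4}\log^{2m+1}(2+Y_m)$, so $Y_m\le C\tau$. Interpolation with $L^2$ gives $Y_j\le C\tau^{j/m}$, and $m$ is arbitrary. ∎

We construct the corrected energy by Lie series [17]. Consider real, phase-invariant functionals that are integrals of polynomials in $u$, $\bar u$ and their derivatives. Let $\{G,K\}$ be the derivative of $G$ along the flow $iu_z=\delta K/\delta\bar u$. Say that $G$ has weight $n$ if $G(\lambda u(\lambda\,\cdot))=\lambda^{2n}G(u)$. Weights add under this Poisson bracket.

Equation (1) is generated by $E-\Omega J$, where $E$ has weight 1 and $J=\int T$ has weight 0. Every functional is a trigonometric polynomial along the periodic flow of $J$. It can therefore be written as $G=\langle G\rangle+\{J,K\}$, where $\langle\cdot\rangle$ is the average over that flow, $\langle K\rangle=0$, and $K$ has the weight of $G$.

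Removing the oscillating terms order by order, by maps $\exp(\Omega^{-j}\{\cdot,\chi_j\})$ with $\chi_j$ of weight $j$, gives an automorphism $\mathcal T$ of formal series such that

$$
\mathcal T(E-\Omega J)=-\Omega J+\bar E+\Omega^{-1}Z+\Omega^{-2}Z_2+\cdots,
$$

with every term commuting with $J$. The series $\sum\Omega^{-j}E_j=\mathcal T^{-1}(\bar E+\Omega^{-1}Z+\cdots)$ then commutes with $E-\Omega J$. Its coefficients $E_j$ have weight $j+1$ and satisfy the exact identities

$$
E_0=\bar E,\qquad\{E_0,J\}=0,\qquad\{E_{j+1},J\}=\{E_j,E\}.\tag{9}
$$

We use only $j\le3$, so no question of convergence arises.

The first generator $\chi=\chi_1$ is quartic, has no derivatives, and solves $\{J,\chi\}=R$. Since $\langle\{\bar E,\chi\}\rangle=0$, the next order gives

$$
Z=\tfrac12\langle\{R,\chi\}\rangle,\qquad E_1=Z-\{\bar E,\chi\}.
$$

For densities depending on $(S,T,\varphi)$, the bracket is $\{f,g\}=2(f_\varphi g_T-f_Tg_\varphi)$. Thus the density of $\chi$ has $\varphi$-derivative $-r/2$. Integration by parts in $\varphi$ shows that the density of $Z$ is $\frac12\partial_T\langle r^2\rangle$, taken at fixed $S$. By Eq. (2), $\langle r^2\rangle=\frac{pq}8T^2T_\perp^2+\frac{q^2}{128}T_\perp^4$, so

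$$
Z=\int S^3\zeta(T/S),\qquad\zeta(t)=\frac{pq}8\,t(1-2t^2)-\frac{q^2}{64}\,t(1-t^2).\tag{10}
$$

We need this correction only near the Townes profile.

**Lemma 2.** *Let $v_n$ be radial, with $P(v_n)\le P_*$, $\|\nabla v_n\|^2\to k>0$ and $\bar E(v_n)\to0$. Then a subsequence converges in $H^1$ to $\lambda Q_*(\lambda x)e$, where $\lambda^2=k/P_*$ and $e$ is a constant optimal vector.*

*Proof.* By radial compactness [16], a subsequence converges weakly in $H^1$ and strongly in $L^4$ to some $v$. It is nonzero because $\int\bar F(v)=k/2$. Equation (5) and lower semicontinuity give $\bar E(v)=0$. Hence $\|\nabla v\|^2=k$ and $P(v)=P_*$, and the convergence is strong. Each inequality leading to Eq. (5) is now an equality. Thus $|v|=\lambda Q_*(\lambda x)>0$, the vector $v/|v|$ is optimal, and $|\nabla v|=|\nabla|v||$. The last condition makes $v/|v|$ constant. ∎

For $p<1/3$, the optimal vectors have $\zeta=\mp pq/8$. For $p>1/3$ they have $\zeta=0$. For $p=1/3$,

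$$
\zeta(t)+pq/8=(1-t)(7t^2+7t+4)/144\ge0\qquad(|t|\le1).
$$

Consequently, for radial fields with $P\le P_*$, bounded $k=\|\nabla v\|^2$ and $\bar E(v)\to0$,

$$
-Z(v)\le ak^2+o(1).\tag{11}
$$

This also holds when $k\to0$, since $\int|v|^6\le Ck^2$.

From now on we write

$$
\epsilon=\Omega^{-1/2},\qquad v(x,s)=\sqrt\epsilon\,w(\sqrt\epsilon\,x,s),\qquad k(s)=\|\nabla v\|^2=\epsilon\|\nabla w\|^2 .
$$

The symbol $o(1)$ refers to $\Omega\to\infty$, uniformly in $s$ and in the input.

**Lemma 3.** *Fix $\ell$ and $k_1$. Let $w$ be a radial solution of Eq. (8), with $\sigma=(1-s/\ell)^2$ or $\sigma\equiv1$, on $[0,s_1]$, where $s_1\le\ell$ and $\sigma(s_1)>0$. Suppose that $P\le P_*$, that $k\le k_1$, and that $w(0)$ is bounded in every $H^m$ independently of $\Omega$. Then $\bar E(w)=O(1)$, $\|w\|_\infty^2=o(\Omega)$, and*

$$
\bar E(w(s))=\bar E(w(0))-\sigma(s)Z(v(s))-\int_0^s|\sigma'|\,Z(v)\,ds'+o(1).\tag{12}
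$$

*Proof.* Apply Lemma 1 to $v$ in the variable $s/\epsilon$. Every Sobolev norm of $v$, and hence every fixed functional of $v$, is $O(\epsilon^{-\kappa})$ for all $\kappa>0$. In particular $\|w\|_\infty^2/\Omega=\epsilon\|v\|_\infty^2\to0$.

Let

$$
\tilde E=\sum_{j=0}^3(\sigma/\Omega)^jE_j(w)=\bar E(w)+\sum_{j=1}^3\sigma^j\epsilon^{j-1}E_j(v).
$$

By Eq. (9), its derivative telescopes to

$$
\frac{d\tilde E}{ds}=\sigma'\sum_{j=1}^3j\sigma^{j-1}\epsilon^{j-1}E_j(v)+\sigma^3\epsilon\,\{E_3,E\}(v).
$$

Also $E_1(v(0))=\epsilon^2E_1(w(0))\to0$. Integration gives Eq. (12) with $E_1$ in place of $Z$.

To remove $\{\bar E,\chi\}$ we adapt Banica's positivity argument [18]. Let $\xi=-i\,\delta\chi/\delta\bar v$. Phase invariance gives $P(v+\theta\xi)=P(v)+\theta^2\|\xi\|^2$. For real $|\theta|\le1$, Eq. (5) and Taylor's formula imply

$$
-C\theta^2\epsilon^{-\kappa}\le\bar E(v+\theta\xi)\le\epsilon\bar E(w)+\theta\{\bar E,\chi\}(v)+C\theta^2\epsilon^{-\kappa}.
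$$

Taking $\theta=\pm\sqrt\epsilon$ yields $|\{\bar E,\chi\}(v)|\le\sqrt\epsilon\,\bar E(w)+o(1)$. Since $|Z(v)|\le Ck_1^2$, the integrated identity gives $\sup\bar E(w)\le C+\sqrt\epsilon\sup\bar E(w)$. Hence $\bar E(w)$ is bounded and the bracket is $o(1)$. ∎

Under these hypotheses $\bar E(v)=\epsilon\bar E(w)\to0$, so Lemma 2 and Eq. (11) apply to $v$.

*Proof of Theorem 2(i).* Since $d^2>16a\mathcal E$, we can choose $k_1>0$ and $\mathcal E'$ with

$$
\mathcal E<\mathcal E'<\tfrac d2k_1-ak_1^2 .
$$

The lens changes the input value of $\bar E$ by $O(1/\ell)$. Fix $\ell$ so large that $\bar E(w(0))\le\mathcal E'$.

Initially $k=O(\epsilon)$. Suppose it first reaches $k_1$ at some $s_1<\ell$. We have $\sigma(s_1)+\int_0^{s_1}|\sigma'|=1$, so Eqs. (5), (11) and (12) give

$$
\tfrac d2k_1\le\bar E(w(s_1))\le\mathcal E'+ak_1^2+o(1).
$$

This is impossible for large $\Omega$. Therefore $w$ exists and is bounded in $H^1$ on $[0,\ell)$. Then $\iint|w|^4<\infty$, and $u$ diffracts. ∎

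*Proof of Theorem 2(ii).* Here $a>0$, so $0<p\le1/3$. The normal form is not valid up to the singularity. We use it only until an exact collapse criterion applies. By Eq. (3),

$$
D=HV-\tfrac18(V')^2\qquad\text{satisfies}\qquad D'=\Lambda V' .\tag{13}
$$

If $D\le0$ and $V'<0$ at some distance, the beam collapses. Indeed, the parabola $V+V't+2Ht^2$ then has a positive root, and it bounds the variance at a further distance $t$ from above.

Write $P=P_*(1-\delta)$. The input (6) has $V'(0)<0$ and $D(0)=\frac12\delta(1-\delta)^2P_*V_*$, which settles the case $\delta\le0$. Let $0<\delta\le d\epsilon$, so that

$$
D(0)\le\tfrac d2P_*V_*\epsilon,\qquad H=\bar E(u(0))=\mathcal E+o(1).\tag{14}
$$

Assume that the beam does not collapse. Choose $L>1$ and $\gamma>0$ with

$$
\gamma^2=\mathcal E-\frac{d^2}{16a(1-1/L)}.
$$

Fix $\ell>\sqrt{V_*}/\gamma$ and an integer $n$, to be specified below. Let $[0,z_1]$ be the largest initial subinterval of $[0,\ell]$ on which $k\le2^n$ and $V'\le0$. On it we use Lemma 3 with $w=u$ and $\sigma\equiv1$.

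*First, we determine the power transferred to $e_-$.* Put $\Gamma=\frac{pq}{8\Omega}\int|u|^6=\frac{pq}8\int|v|^6$. By Lemma 2, $\Gamma=ak^2+o(1)$. Using Eqs. (2) and (10), $T_\perp\le2|u||u_-|$, and $\|u\|_\infty^2=o(\Omega)$, we find

$$
|Z(v)+\Gamma|\le\frac C\Omega\int|u|^4|u_-|^2=o(1)\Lambda,
$$

$$
|R|\le\sqrt{pq}\int|u|^3|u_-|+\tfrac12\int|u|^2|u_-|^2\le2\sqrt{\Gamma\Lambda}+o(1)\Lambda .
$$

Comparing $H=\bar E+R+\Lambda$ with Eq. (12) gives $\Lambda-Z(v)=-R+o(1)$. Hence $(\sqrt\Lambda-\sqrt\Gamma)^2\le o(1)(1+\Lambda)$. As $\Gamma$ is bounded, it follows that

$$
\Lambda=ak^2+o(1),\qquad\bar E(u)=\mathcal E+ak^2+o(1).\tag{15}
$$

*Second, the beam keeps contracting.* Let $y=\epsilon P_*V_*/V=P_*V_*/\|xv\|^2$. Then $y\le k+o(1)$. When $k$ has a positive limit, this follows from Lemma 2 and Fatou's lemma. When $k\to0$, it follows from the uncertainty inequality $P\le\|xv\|\|\nabla v\|$. Thus $\Lambda\ge ay^2-o(1)$.

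If $LV(z)\le V(0)$, integrate Eq. (13), using this bound while the variance falls from $LV(z)$ to $V(z)$, and $\Lambda\ge0$ before that. With Eq. (14), this gives

$$
\frac DV\le\frac d2y-a\Big(1-\frac1L\Big)y^2+o(1)\le\mathcal E-\gamma^2+o(1).
$$

If $LV(z)>V(0)$, then $D/V\le LD(0)/V(0)=o(1)$, and the same final bound holds. Since $\frac12[(\sqrt V)']^2=H-D/V$, we conclude that for large $\Omega$

$$
(\sqrt V)'\le-\gamma\quad\text{on }[0,z_1].\tag{16}
$$

Therefore $z_1<\ell$ and $V'(z_1)<0$, which forces $k(z_1)=2^n$.

*Third, each doubling of $k$ lowers $D$ by a fixed multiple of $\epsilon$.* For $0\le j<n$, choose nonoverlapping intervals $I_j\subset[0,z_1]$ on which $k$ passes from $2^j$ to $2^{j+1}$ and stays between these values. Below, $C$ and $\gamma_i>0$ do not depend on $j$, $n$ or $\Omega$, provided $\Omega$ is large enough for the given $n$.

Let $\Phi=\exp(-2^j|x|^2/\epsilon)$. By Lemma 2, the change of $\int\Phi|u|^2$ across $I_j$ tends to

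$$
\int\big(e^{-P_*|x|^2/2}-e^{-P_*|x|^2}\big)Q_*^2>0,
$$

which is independent of $j$. The quadratic polynomial $\theta\mapsto\bar E(e^{i\theta\Phi}u)$ is nonnegative by Eq. (5). Its discriminant, as in Ref. [18], together with Eq. (15), gives

$$
\Big|\frac d{dz}\int\Phi|u|^2\Big|^2\le2\bar E(u)\int|\nabla\Phi|^2|u|^2\le C\,8^j/\epsilon .
$$

Hence $|I_j|\ge\gamma_1\sqrt\epsilon\,2^{-3j/2}$.

On $I_j$, Eq. (15) gives $\Lambda\ge a4^j/2$. The uncertainty inequality and Eq. (16) give $-V'\ge\gamma_2\sqrt\epsilon\,2^{-j/2}$. Multiplying these three bounds, we see from Eq. (13) that $D$ falls by at least $\gamma_3\epsilon$ on each $I_j$. It does not increase elsewhere on $[0,z_1]$.

Choose $n$ with $n\gamma_3>dP_*V_*/2$, and then take $\Omega$ large. By Eq. (14), $D(z_1)<0$, while $V'(z_1)<0$. The beam therefore collapses, contrary to the assumption. ∎

We now compare with the input of Ref. [6], $u_r=u_l=Ae^{-|x|^2/2}/\sqrt2$. It has $P=\pi A^2$ and $E=\frac\pi2A^2(1-\frac34A^2)$. If $bc=0$, the birefringence only multiplies the components of this solution by phases. The acceleration by linear birefringence alone described in Ref. [6] is therefore not a property of exact solutions with this input.

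For $4/3<A^2<3N/(8\pi)\approx1.397$, the beam collapses under either birefringence alone, however strong. By Theorem 1, it diffracts under a strong combination with $c^2=2b^2$. For the simulated amplitude $A=1.13$, Eq. (4) guarantees diffraction at large $\Omega$ for each ratio $0.31\le|b/c|\le2.2$. Arrest thus does not require the circular birefringence to dominate.

The factor $9/8$ concerns protection of all polarizations at once, and particular inputs can do better. For $b=0$ we have $\bar F\le\frac54(|u_+|^4+|u_-|^4)$, and the averaged flow conserves $\|u_+\|$ and $\|u_-\|$ separately. The proof of Theorem 1(i) then gives diffraction of equally populated inputs for $P<\frac65P_0$, the value that the averaging argument of Ref. [5] predicts for this nonlinearity.

The results have three limitations. The required $\Omega$ is not computed, so we make no claim about the weak birefringence, $\Omega\approx0.1$, of the experiment in Ref. [6]. For $p>1/3$, Theorem 1(ii) proves unbounded compression just above $P_*$ as $\Omega\to\infty$, rather than collapse at finite $\Omega$. Theorem 2, like the simulations of Ref. [6], assumes axial symmetry.

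In conclusion, strong combined birefringence permanently arrests the collapse of beams of arbitrary shape and polarization below the power (4). The best gain is exactly $9/8$, attained at $c^2=2b^2$. For $c^2\ge2b^2>0$, the collapse threshold of axisymmetric beams approaches its limit according to the square-root law (7). The same theorems hold for a planar binary condensate whose interspecies attraction is twice the intraspecies one, with $c$ the Rabi coupling and $b$ the detuning.

---

[1] G. Fibich, *The Nonlinear Schrödinger Equation: Singular Solutions and Optical Collapse* (Springer, 2015).

[2] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[3] H. Saito and M. Ueda, Phys. Rev. Lett. **90**, 040403 (2003); F. Kh. Abdullaev, J. G. Caputo, R. A. Kraenkel, and B. A. Malomed, Phys. Rev. A **67**, 013605 (2003); F. Kh. Abdullaev, J. S. Yuldashev, and M. Ögren, arXiv:2610.11536.

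[4] H. Saito, R. G. Hulet, and M. Ueda, arXiv:0707.4530.

[5] L. Bergé, O. Bang, and W. Krolikowski, Phys. Rev. Lett. **84**, 3302 (2000), arXiv:patt-sol/9909007.

[6] Y. Linzon, K. A. Rutkowska, B. A. Malomed, and R. Morandotti, arXiv:0903.0373.

[7] K. A. Rutkowska, B. A. Malomed, and R. Morandotti, Opt. Express **18**, 8879 (2010).

[8] A. Jüngel and R.-M. Weishäupl, Math. Models Methods Appl. Sci. **23**, 1699 (2013).

[9] P. Antonelli and R. M. Weishäupl, arXiv:1303.6427.

[10] C. R. Menyuk, IEEE J. Quantum Electron. **25**, 2674 (1989). For the coefficient 8/9 in randomly birefringent fibers, see P. K. A. Wai, C. R. Menyuk, and H. H. Chen, Opt. Lett. **16**, 1231 (1991).

[11] A. Hammond, L. Lavoine, and T. Bourdel, Phys. Rev. Lett. **128**, 083401 (2022), arXiv:2112.01782.

[12] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[13] V. I. Talanov, JETP Lett. **11**, 199 (1970).

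[14] T. Cazenave and M. Scialom, Rev. Mat. Complut. **23**, 321 (2010).

[15] T. Tao, Dyn. Partial Differ. Equ. **1**, 1 (2004).

[16] W. A. Strauss, Commun. Math. Phys. **55**, 149 (1977); H. Brezis and T. Gallouet, Nonlinear Anal. **4**, 677 (1980).

[17] A. Deprit, Celest. Mech. **1**, 12 (1969).

[18] V. Banica, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **3**, 139 (2004).
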